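\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[width=5.8in, height=8.5in, centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
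\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\title[Moving multiples of curves over a surface]{Moving multiples of curves with ample normal bundle in bundles over a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ample normal bundles, Hartshorne's conjecture, Covering families of curves, Neighborhoods of curves}
\subjclass[2020]{Primary 14C05; Secondary 14C25, 14H60, 14J60}

\begin{document}

\begin{abstract}
Hartshorne conjectured that some multiple of a submanifold with ample normal bundle moves in a family covering the ambient projective manifold. This is false in general, and it is an open problem for curves. We prove it for all curves in the product of an arbitrary projective surface with projective spaces or Grassmannians. We also prove it for curves in affine bundles over a surface whose vertical tangent bundle is ample on the curve, which extends a theorem of Campana and Flenner. There is no restriction on the genus or the canonical degree. The main tool is an extension theorem for sections of ample vector bundles from a curve of positive self-intersection. The conjecture for curves in an arbitrary projective manifold is not settled here.
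\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper proves Hartshorne's conjecture on moving multiples for curves in certain manifolds fibered over a surface. The results (Theorems \ref{thm:products} and \ref{thm:bundles}) rest on an extension theorem for sections of vector bundles near a curve of positive self-intersection (Theorem \ref{thm:extension}). We work over $\CC$.

Let $Y$ be a submanifold of a projective manifold $X$ with ample normal bundle. If $Y$ is a divisor, then a large multiple of $Y$ moves in a base point free linear system. Hartshorne \cite[Chapter III, \S 4]{Har70} conjectured that, in any codimension, some multiple of the cycle $Y$ moves in a large algebraic family. As in \cite[Conjecture A]{Ott16}, we take this to mean a family that covers $X$. Fulton and Lazarsfeld \cite{FL82} gave a counterexample with $Y=\PP^2$. The question has remained open when $Y=C$ is a curve.

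For curves, Campana and Flenner \cite{CF90} showed that a multiple of the zero section of an ample vector bundle moves in the total space. Ottem \cite{Ott16}, answering a question of Peternell \cite{Pet12}, proved a numerical form of the conjecture: the class of $C$ lies in the interior of the cone of curves. More recently, Dong, Gao, Guo, Sun, Wu and Xie \cite{DGG26} used weighted jets to construct a ruled surface through a finite cover of any curve with $K_X\cdot C<0$. In the following theorem $K_X\cdot C$ can be arbitrarily large, and no neighborhood of $C$ needs to admit a morphism to $C$ (see Example \ref{ex:plane}).

\begin{main}
Let $C$ be a smooth connected curve with ample normal bundle in a projective manifold $X$, and let $S$ be any smooth projective surface. In each of the following cases, some multiple of $C$ moves in a family covering $X$.
\begin{enumerate}[(1)]
\item $X=S\times F$, where $F$ is a product of Grassmannians, for instance $F=\PP^r$.
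\item $X=S\times F$, where $F$ is toric and the image of $C$ in $F$ meets the open orbit.
\item A Zariski neighborhood of $C$ is isomorphic to an open subset of a torsor under a vector bundle $W$ on an open subset of $S$, and the pullback of $W$ to $C$ is ample.
\item $X$ is a Grassmann bundle $\Gr(k,\cE)$ over $S$ with tautological subbundle $\cS$, and $\cS^\vee\otimes\cE$ is ample on $C$.
\end{enumerate}
\end{main}

Thus the conjecture holds for every curve in the manifolds of (1). We do not prove it for general $X$. Our method needs a linear description of the fibers over $S$, and it does not apply to threefolds of general type.

The difficulty is already visible for $X=S\times\PP^1$. Suppose that $C$ is the graph of a rational function on a smooth curve $\Gamma\subset S$ with $\Gamma^2>0$. Multiples of $\Gamma$ move in $S$, but the function need not extend to the nearby curves. The obstructions lie in $H^1$ of line bundles of positive degree. In characteristic $p$ one can often remove such classes by finite covers (see \cite{Bha12}). In characteristic zero the trace map rules this out.

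We show that the obstructions can be removed by generically finite maps which spend part, but not all, of the self-intersection of $\Gamma$. Let $V$ be a line bundle of positive degree on $\Gamma$. We take a $k$-th root along a divisor in $|k\Gamma-V|$ and blow up the points where this divisor meets the curve. The new curve $\Gamma'$ still has positive self-intersection, and near $\Gamma'$ the bundle $V$ becomes $\cO(k\Gamma')$, which is nef on the whole surface. A torsor under $V$ then has multisections with so few poles that a second blow-up removes them. The use of root covers to adjust line bundles goes back to Bloch and Gieseker \cite{BG71}. The passage from ample bundles to ample line bundles on a cover is, for a single curve, the theme of \cite{CF90}.

In \S~\ref{sec:pairs} we introduce positive pairs and the operations on them that we need. The extension theorem is proved in \S~\ref{sec:extension}, first for line bundles and then in any rank. In \S~\ref{sec:moving} we deduce the Main Theorem. When $C$ does not embed into $S$, one more step is needed to find an initial positive pair (Proposition \ref{prop:base}). Its proof is independent of the extension theorem and is given in Appendix \ref{app:base}.

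\section{Positive pairs}\label{sec:pairs}

\subsection{Definitions and basic properties}

For a vector bundle $W$, we write $\PP(W)$ for the bundle of lines in $W$. The phrase \emph{near $\Gamma$} means ``on a Zariski open neighborhood of $\Gamma$''. We will use the following standard results.

\begin{theorem}\label{thm:standard}
\begin{enumerate}[i)]
\item \textup{(\cite[Theorem III.4.2]{Har70})} Let $D$ be an effective Cartier divisor on a projective variety such that $\cO_D(D)$ is ample. There is a birational morphism to a projective variety which is an isomorphism near $D$ and takes $D$ to an ample divisor.
\item \textup{(\cite{Har71}, \cite[\S 6.4]{Laz04})} On a smooth projective curve, a vector bundle is ample if and only if all its nonzero quotient bundles have positive degree. Semistability is preserved by finite pullback. A semistable $\mathbb{Q}$-twisted bundle of positive degree is ample.
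\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{positive pair} $(\Sigma,\Gamma)$ consists of a normal projective surface $\Sigma$ and an integral curve $\Gamma\subset\Sigma$ which is a Cartier divisor with $\Gamma^2>0$. A \emph{refinement} of $(\Sigma,\Gamma)$ is a positive pair $(\Sigma',\Gamma')$ with a dominant rational map $h:\Sigma'\dashrightarrow\Sigma$ which is defined near $\Gamma'$ and maps $\Gamma'$ onto $\Gamma$.
\end{definition}

Refinements can be composed. Objects defined on $\Gamma$, or near $\Gamma$, pull back to objects defined on $\Gamma'$, or near $\Gamma'$, and we often keep the same names for them. Ampleness on the curve is preserved. Note that $\Sigma$ is smooth at the smooth points of $\Gamma$, and that $\Gamma$ is nef. By Theorem \ref{thm:standard}, i) and normalization, we can always refine so that $\Gamma$ is ample.

We call a finite extension $K$ of $\CC(\Sigma)$ \emph{inert} if the valuation $\ord_\Gamma$ has a unique extension to $K$ and this extension is unramified. In that case the normalization $h:\Sigma'\to\Sigma$ in $K$ is a refinement, with $\Gamma'=h^*\Gamma$. Indeed, $h^*\Gamma$ is irreducible and generically reduced, it has no embedded points because $\Sigma'$ is normal, and its self-intersection is $\deg(h)\,\Gamma^2$.

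The basic example is $K=\CC(\Sigma)(g^{1/k})$, where $\ord_\Gamma(g)=0$ and $g|_\Gamma$ has order prime to $k$ at some point of the normalization of $\Gamma$. This extension is inert because $T^k-g|_\Gamma$ is irreducible over $\CC(\Gamma)$.

\subsection{Roots and blow-ups}

\begin{construction}\label{con:root}
Let $(\Sigma,\Gamma)$ be a positive pair and let $p_1,\dots,p_m$ be smooth points of $\Gamma$, with $m\geq1$. Let $x\in\CC(\Sigma)$ be regular at these points, and suppose that $x|_\Gamma$ has a simple zero at each of them. Fix integers $k,j\geq1$ with $k\Gamma^2>jm$.

First normalize $\Sigma$ in the inert extension generated by $e=x^{1/k}$. There is exactly one point over $p_i$. It is smooth, with local parameters $e$ and $y$, where $y$ is a local equation of $\Gamma$. Blow up this point, then the point where the new exceptional curve meets the strict transform of $\{y=0\}$, and so on, $j$ times in all. Do this for every $i$. We obtain a surface $\Sigma_{k,j}$ with a morphism to $\Sigma$, and a strict transform $\Gamma_{k,j}$ satisfying
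\begin{equation}\label{eq:selfint}
\Gamma_{k,j}^2=k\Gamma^2-jm>0.
\end{equation}
Thus $(\Sigma_{k,j},\Gamma_{k,j})$ is a refinement.

There is exactly one point $p_i'\in\Gamma_{k,j}$ over $p_i$, and $e$, $y/e^j$ are local parameters at $p_i'$. The last exceptional curve $D_i$ over $p_i$ meets $\Gamma_{k,j}$ only at $p_i'$, where it has the equation $e=0$.
\end{construction}

\begin{lemma}\label{lem:modify}
Let $W$ be a vector bundle near $\Gamma$. Let $W_0$ be a vector bundle on $\Gamma$ which is identified with $W|_\Gamma$ outside a finite set of smooth points. After a refinement, $W_0$ extends to a vector bundle $W'$ near $\Gamma$. If $W_0\subset W|_\Gamma$, this inclusion extends to an inclusion $W'\subset W$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_m$ be the points in question and choose $x$ as in Construction \ref{con:root}. By the elementary divisor theorem, $W$ has a frame $v_1,\dots,v_r$ at $p_i$ such that the sections $x^{n_l}v_l$ restrict to a frame of $W_0$, for suitable integers $n_l$. Pass to $\Sigma_{k,1}$ with $k$ large. Near $p_i'$ the divisor of $x$ is $kD_i$. We can therefore define $W'$ to be $W$ outside $\bigcup D_i$, and to have the frame $(x^{n_l}v_l)$ near $p_i'$. If $W_0\subset W|_\Gamma$, then all $n_l$ are nonnegative.
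\end{proof}

\begin{corollary}\label{cor:bundles}
Every vector bundle on $\Gamma$ extends, after a refinement, to a vector bundle near $\Gamma$.
\end{corollary}

\begin{proof}
The bundle is trivial on a dense open subset containing the singular points of $\Gamma$. Apply Lemma \ref{lem:modify} with $W$ trivial.
\end{proof}

\subsection{Pencils}\label{subsec:pencils}

A \emph{pencil} on a positive pair is a section $a\in H^0(\Sigma,\cO(\Gamma))$ whose restriction to $\Gamma$ has only simple zeros, all at smooth points.

\begin{lemma}\label{lem:pencil}
Let $\Sigma$ be a normal projective surface and let $\Gamma\subset\Sigma$ be an integral $\mathbb{Q}$-Cartier curve with $\Gamma^2>0$. There are a positive pair $(\Sigma',\Gamma')$ with a pencil and a dominant rational map $\Sigma'\dashrightarrow\Sigma$ which is defined near $\Gamma'$ and maps $\Gamma'$ onto $\Gamma$.
\end{lemma}

\begin{proof}
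We may assume that $N\Gamma$ is very ample for some $N$. A general $A\in|N\Gamma|$ meets $\Gamma$ transversally at smooth points of $\Sigma$ and $\Gamma$. Choose $g$ with $\dv(g)=N\Gamma-A$, and let $\Sigma'$ be the normalization of $\Sigma$ in the field generated by $t=g^{1/N}$. At a point of $A\cap\Gamma$ there are local parameters with $g=y^N/x$. Hence the extension is inert, and over this point $\Sigma'$ is smooth with parameters $x^{1/N}$ and $y$.

Write $\dv(t)=\Gamma'-A'$, where $\Gamma'$ is the curve over $\Gamma$. It has the equation $t=0$ away from $A'$ and the equation $y=0$ at the points of $A'\cap\Gamma'$. So $\Gamma'$ is Cartier, $\Gamma'^2=N\Gamma^2$, and $A'$ is the divisor of a pencil.
\end{proof}

Let $a$ be a pencil with zeros $p_1,\dots,p_d$ on $\Gamma$, so that $d=\Gamma^2$. Let $t$ be the quotient of the canonical section of $\cO(\Gamma)$ by $a$. Choose $x\in\CC(\Sigma)$ which is a local equation of $\dv(a)$ at all the $p_i$. Then Construction \ref{con:root} applies with $j=k-1$ for every $k\geq2$, because
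\[
k\Gamma^2-(k-1)d=d>0.
\]
Let $R_i$ be the localization of the ring $\cO_{\Sigma,p_i}[t]$ at the multiplicative set $1+x\,\cO_{\Sigma,p_i}[t]$. An element $w$ of a finite extension of $\CC(\Sigma)$ is called \emph{small at $p_i$} if $w^N/x$ is integral over $R_i$ for some $N\geq1$.

\begin{lemma}\label{lem:small}
Suppose that $w$ is small at $p_i$. For all large $k$, the element $w/e$ is integral over the local ring $\cO'$ of $\Sigma_{k,k-1}$ at $p_i'$.
\end{lemma}

\begin{proof}
In $\cO'$ we have $x=e^k$. Also $et\in\cO'$, since $et$ is a unit times $y/e^{k-1}$. Choose a monic equation for $w^N/x$ with coefficients $b_l/(1+xb)$, where $b$ and the $b_l$ are polynomials in $t$ over $\cO_{\Sigma,p_i}$ of degree at most $n$. The numbers $N$ and $n$ do not depend on $k$.

Let $k\geq n+N$. Then $xb\in e\cO'$, so $1+xb$ is a unit of $\cO'$. Moreover $e^nb_l\in\cO'$. It follows that $e^nw^N/x=w^N/e^{k-n}$ is integral over $\cO'$. Hence so are $(w/e)^N$ and $w/e$.
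\end{proof}

\section{Extension of sections}\label{sec:extension}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:extension}
Let $(\Sigma,\Gamma)$ be a positive pair and let $W$ be a vector bundle near $\Gamma$ such that $W|_\Gamma$ is ample. Let $P$ be a $W$-torsor near $\Gamma$ and let $s$ be a section of $P|_\Gamma$. After a refinement, $s$ extends to a section of $P$ near $\Gamma$.
\end{theorem}

In particular, taking $P=W$, every section of $W|_\Gamma$ extends after a refinement.

\subsection{The case of line bundles}

\begin{proposition}\label{prop:line}
Theorem \ref{thm:extension} holds when $W=V$ is a line bundle.
\end{proposition}

\begin{proof}
On a neighborhood $U$ of $\Gamma$, the torsor $P$ is the preimage of $1$ in an extension
\begin{equation}\label{eq:ext}
0\to V\to\cE\to\cO\to0.
\end{equation}

\emph{Step 1. After a refinement, $V=\cO(k\Gamma)$ for some $k\geq1$, and \eqref{eq:ext} is defined on all of $\Sigma$.}

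We may assume that $\Gamma$ is ample. Extend $\cE^\vee$ to a coherent sheaf $\cG$ on $\Sigma$. It surjects onto $V^{-1}|_\Gamma$. For large $k$ the map
\[
H^0(\Sigma,\cG(k\Gamma))\to H^0(\Gamma,V^{-1}(k\Gamma)|_\Gamma)
\]
is surjective by Serre vanishing, and $V^{-1}(k\Gamma)|_\Gamma$ is very ample. So there is a homomorphism $\alpha:\cE\to\cO(k\Gamma)$ on $U$ such that $a=\alpha|_V$ has only simple zeros on $\Gamma$, all at smooth points. Call them $p_1,\dots,p_m$. Then
\[
m=k\Gamma^2-\deg V|_\Gamma .
\]

Let $x$ be a local equation of $\dv(a)$ at all the $p_i$. Let $h:\Sigma_1\to\Sigma$ and $\Gamma_1$ be given by Construction \ref{con:root} with this $k$ and with $j=1$. This is allowed, since \eqref{eq:selfint} gives
\[
\Gamma_1^2=k\Gamma^2-m=\deg V|_\Gamma>0.
\]
Put $D=\sum D_i$, so that $h^*\Gamma=\Gamma_1+D$. Since $x=e^k$, the divisor of $h^*a$ is the sum of $kD$ and an effective divisor disjoint from $\Gamma_1$. Therefore $h^*a$ factors as
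\[
h^*V\to\cO(k\Gamma_1)\hookrightarrow h^*\cO(k\Gamma),
\]
where the first map is an isomorphism near $\Gamma_1$ and the second is an isomorphism outside $D$.

Push out the pullback of \eqref{eq:ext} along the first map. This gives an extension of $\cO$ by $\cO(k\Gamma_1)$ on $h^{-1}(U)$ which agrees with the pullback of \eqref{eq:ext} near $\Gamma_1$. On $h^{-1}(U)\setminus D$ it is split by $\alpha$. Since $D\subset h^{-1}(U)$, gluing it to the split extension on $\Sigma_1\setminus D$ gives an extension on all of $\Sigma_1$.

\emph{Step 2. A multisection with few poles.}

Assume that we are in the situation reached in Step 1. Let $\cF\subset\cE$ be the sheaf of sections whose restriction to $\Gamma$ is a multiple of $s$. Locally, let $\tilde s$ be a section of $P$ extending $s$, let $v$ generate $V$, and let $y$ be an equation of $\Gamma$. Then $\tilde s$, $yv$ is a frame of $\cF$. The exact sequence
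\[
0\to\cO((k-1)\Gamma)\to\cF\to\cO\to0
\]
shows that $\cF$ is nef.

Let $\pi:Y=\PP(\cF)\to\Sigma$, with tautological subbundle $\lambda$ and quotient $Q=\pi^*\cF/\lambda$. The line bundle $Q$ is nef and $\pi$-ample. Fix an ample divisor $H$ on $\Sigma$. Then $bQ+\pi^*H$ is ample for every integer $b\geq1$. Choose $b$ with
\begin{equation}\label{eq:b}
b\,\Gamma^2>H\cdot\Gamma .
\end{equation}
Let $Y_\infty$ be the zero divisor of the map $\lambda\to\cO$. It is a section of $\pi$, and $Q|_{Y_\infty}$ is trivial.

Take a general member $\Sigma'$ of a very ample system $|n(bQ+\pi^*H)|$. By Bertini's theorems, $\Sigma'$ is a normal surface and $\Gamma'=\Sigma'\cap\pi^{-1}(\Gamma)$ is an integral Cartier divisor on it. The curve $\Gamma'$ has degree $nb$ over $\Gamma$, and
\[
\Gamma'^2=nb\,\Gamma^2 .
\]
Since $Q|_{Y_\infty}$ is trivial, $\Sigma'$ meets the curve $Y_\infty\cap\pi^{-1}(\Gamma)$ in $n\,H\cdot\Gamma$ points. The intersection is transversal and lies over smooth points of $\Gamma$. At each of these points $\lambda$ is generated by $c\tilde s+yv$, where $c$ is a local equation of $Y_\infty$, and $c$, $y$ are local parameters on $\Sigma'$.

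Let $\Sigma''$ be the blow-up of $\Sigma'$ at these points and let $\Gamma''$ be the strict transform of $\Gamma'$. By \eqref{eq:b},
\[
\Gamma''^2=n(b\,\Gamma^2-H\cdot\Gamma)>0.
\]
So $(\Sigma'',\Gamma'')$ is a refinement of $(\Sigma,\Gamma)$.

Outside $Y_\infty$, the inverse of $\lambda\to\cO$ defines a section of the pullback of $P$. Locally it has the form $\tilde s+ywv$ with $w$ regular. Near one of the blown-up points it equals $\tilde s+(y/c)v$, and $y/c$ is a local equation of $\Gamma''$. Hence this section is regular near $\Gamma''$ and restricts to $s$ on $\Gamma''$.
\end{proof}

\subsection{Line subsheaves of positive degree}

To reduce the general case to Proposition \ref{prop:line}, we need enough line subsheaves of $W$ of positive degree. We first find them on a finite cover of the total space of a pencil. Lemma \ref{lem:small} then brings us back to a positive pair.

\begin{proposition}\label{prop:sections}
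Let $W$ be a vector bundle of rank $r$ near $\Gamma$ such that $W|_\Gamma$ is ample. After a refinement, there are effective Cartier divisors $B_1,\dots,B_r$ near $\Gamma$, which meet $\Gamma$ but do not contain it, and sections $u_l$ of $W(-B_l)$ near $\Gamma$, which are linearly independent at the generic point of $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to the semistable case.}

Let $\mu_1>\dots>\mu_n>0$ be the Harder--Narasimhan slopes of $W$ on the normalization of $\Gamma$. After an inert extension of degree $r!$, they are integers. Pick a smooth point $p\in\Gamma$, a local parameter $z$ at $p$, and a frame of $W|_\Gamma$ at $p$ adapted to the filtration. Multiply the frame vectors belonging to the $i$-th graded piece by $z^{\mu_i-\mu_n}$. This defines a subsheaf $W_0\subset W|_\Gamma$ which agrees with $W|_\Gamma$ outside $p$. On the normalization, $W_0$ is an iterated extension of semistable bundles of slope $\mu_n$, so it is semistable.

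By Lemma \ref{lem:modify} we may thus assume that $W$ is semistable of positive slope on the normalization of $\Gamma$. This property is preserved by refinements. By induction it is enough to construct, after a refinement, one pair $(B,u)$ such that $u$ does not lie in a given proper subspace $W_1$ of the fiber of $W$ at the generic point of $\Gamma$. By Lemma \ref{lem:pencil} we may assume that there is a pencil. We use the notation of \S~\ref{subsec:pencils} and write $\mu$ for the slope of $W|_\Gamma$.

\emph{Step 2. A section on a cover of the pencil.}

Let $\cC$ be the blow-up of $\Sigma$ at $p_1,\dots,p_d$, with exceptional divisor $E$. The function $t$ defines a morphism $\cC\to\PP^1$ whose fiber over $0$ is $\Gamma$, and $E\cdot\Gamma=d$. For an open set $0\in T\subset\Aff^1$, put $\cC_T=t^{-1}(T)$. We shrink $T$ whenever necessary. In particular, $W$ is defined on $\cC_T$.

Let $\lambda$ be the tautological subbundle on $\PP(W)\to\cC_T$. Choose $q\in\mathbb{Q}$ with
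\[
\mu<qd\qquad\text{and}\qquad (r-1)qd<r\mu .
\]
By Theorem \ref{thm:standard}, ii), the class $qE-\lambda$ is ample on $\PP(W|_\Gamma)$, hence ample over $T$. Take $n$ large and divisible, and intersect $r-1$ general members of $|n(qE-\lambda)|$ on $\PP(W|_\Gamma)$. We get an integral curve $\Gamma_Z$, finite over $\Gamma$, whose generic point does not lie in $\PP(W_1)$. It satisfies
\[
\deg\lambda|_{\Gamma_Z}=n^{r-1}\bigl(r\mu-(r-1)qd\bigr)>0.
\]

By Serre vanishing the $r-1$ divisors extend over $T$. Their intersection has dimension two along its fiber $\Gamma_Z$, and it is regular at the generic point of $\Gamma_Z$. So exactly one of its irreducible components, say $Z$, meets $\Gamma_Z$. After shrinking $T$, the map $Z\to\cC_T$ is finite. The fiber of $Z$ over $0$ is $\Gamma_Z$, so $\CC(Z)$ is an inert extension of $\CC(\Sigma)$.

For large $N$, the bundle $\lambda^N(-E)$ is very ample on $\Gamma_Z$ and has no $H^1$ there. After shrinking $T$, it therefore has a section $\sigma$ on $Z$ whose restriction to $\Gamma_Z$ has a simple zero at a smooth point outside $E$. Regard $\sigma$ as a section of $\lambda^N$ and adjoin an $N$-th root $u$ of it. This gives an inert extension $K$ of $\CC(\Sigma)$. On the normalization of $\cC_T$ in $K$, the element $u$ is a regular section of $\lambda\subset W$, and $u^N$ is divisible by the equation of $E$. At the generic point of the curve over $\Gamma$ it does not lie in $W_1$.

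\emph{Step 3. Return to a positive pair.}

Write $T=\{g(t)\neq0\}$ with a polynomial $g$ such that $g(0)\ne0$. The base change of $\cC_T$ to $\Spec\cO_{\Sigma,p_i}$ is $\Spec\cO_{\Sigma,p_i}[t,1/g(t)]$, and $E$ has the equation $x=0$ on it. So if $w$ is a coordinate of $u$ in a frame of $W$ at $p_i$, then $w^N/x$ is integral over $\cO_{\Sigma,p_i}[t,1/g(t)]$. After multiplying $u$ by a power of $g(t)$, all the elements $w^N/x$ are integral over $\cO_{\Sigma,p_i}[t]$. In particular, the coordinates of $u$ are small at $p_i$ for every $i$.

Let $k$ be a large prime. The order of $x$ at a point over $p_1$ of the normalized curve over $\Gamma$ lies between $1$ and $[K:\CC(\Sigma)]$, so it is prime to $k$. Hence $K(e)$ is inert over $\CC(\Sigma)$, and therefore over the function field of $\Sigma_{k,k-1}$. Let $(\Sigma',\Gamma')$ be the normalization of $(\Sigma_{k,k-1},\Gamma_{k,k-1})$ in $K(e)$.

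At the points of $\Gamma'$ which do not lie over any $p_i$, the section $u$ is regular, because $\cC$ and $\Sigma$ agree there. At the points over $p_i$, the section $u/e$ is regular by Lemma \ref{lem:small}. Thus $u$ is a section of $W(-B)$ near $\Gamma'$, where $B$ is the pullback of $\sum D_i$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
By Proposition \ref{prop:sections} we may assume that there is an exact sequence
\[
0\to\bigoplus_{l=1}^r\cO(B_l)\to W\to\cG\to0
\]
on a neighborhood $U$ of $\Gamma$, where $\deg B_l|_\Gamma>0$ and the support of $\cG$ does not contain $\Gamma$. Remove from $U$ one point outside $\Gamma$ on each one-dimensional component of this support. The support is then affine, so $H^1(U,\cG(-\Gamma))=0$.

The local sections of $P$ which restrict to $s$ form a torsor under $W(-\Gamma)$. By the vanishing above, it is induced from torsors under the sheaves $\cO(B_l-\Gamma)$. These define $\cO(B_l)$-torsors $P_l$ with sections $s_l$ over $\Gamma$, together with a morphism
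\[
P_1\times_U\dots\times_UP_r\to P
\]
which takes $(s_1,\dots,s_r)$ to $s$. Now apply Proposition \ref{prop:line} to $s_1,\dots,s_r$ in turn.
\end{proof}

\begin{remark}
The hypothesis $\Gamma^2>0$ cannot be relaxed to $\Gamma^2=0$. Let $V$ be a line bundle of positive degree on a smooth curve $\Gamma$, and let $0\neq\beta\in H^1(\Gamma,V)$. The torsor on $\Gamma\times\Aff^1$ with class $t\beta$ has a section over $t=0$. For $t\neq0$ it contains no complete curve, since the barycenter of such a curve would be a section. So no multiple of the given section moves out of the fiber $t=0$.
\end{remark}

\section{Moving multiples of curves}\label{sec:moving}

\subsection{Covering families}

\begin{definition}
Let $C$ be an integral curve in a projective variety $X$. We say that \emph{a multiple of $C$ moves in a family covering $X$} if there are a smooth connected variety $T$ with a point $0$, a flat projective family of curves $\cC\to T$, and a dominant morphism $\Phi:\cC\to X$, such that $\Phi_*[\cC_0]=m[C]$ as cycles for some $m\geq1$.
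\end{definition}

The cycles $\Phi_*[\cC_t]$ then sweep out an irreducible subvariety of the Chow variety. It contains $m[C]$, and the members of its closure cover $X$.

\begin{lemma}\label{lem:cover}
Let $(\Sigma,\Gamma)$ be a positive pair and let $(B,b_0)$ be a smooth connected pointed variety. Suppose that $\Phi:\Sigma\times B\dashrightarrow X$ is a dominant rational map which is defined near $\Gamma\times\{b_0\}$ and maps this curve onto $C$. Then a multiple of $C$ moves in a family covering $X$.
\end{lemma}

\begin{proof}
We may assume that $N\Gamma$ is very ample. Let $(\Gamma_t)_{t\in\PP^1}$ be a line in $|N\Gamma|$ with $\Gamma_0=N\Gamma$. By properness, $\Phi$ is defined along $\Gamma_t\times\{b\}$ for all $(t,b)$ in a neighborhood $T$ of $(0,b_0)$ in $\PP^1\times B$. These curves form the required family.
\end{proof}

For a nonconstant morphism $f$ from a smooth projective curve $C$ to a smooth projective surface $S$, let $L_f$ be the line bundle obtained from $f^*T_S/T_C$ by dividing by torsion. Its formation commutes with finite covers of $C$.

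\begin{proposition}\label{prop:base}
Suppose that $\deg L_f>0$. There are a positive pair $(\Sigma,\Gamma)$, a dominant rational map $\varphi:\Sigma\dashrightarrow S$ defined near $\Gamma$, and a finite morphism $\rho:\Gamma\to C$ such that $\varphi|_\Gamma=f\circ\rho$.
\end{proposition}

If $f$ is an embedding, one takes $(\Sigma,\Gamma)=(S,C)$. The general case is proved in Appendix \ref{app:base}.

The proposition applies in all the cases of the Main Theorem. Indeed, suppose that a neighborhood of $C\subset X$ is smooth over $S$, and let $f:C\to S$ be the projection. Then $f^*T_S/df(T_C)$ is a quotient of $N_{C/X}$. If $N_{C/X}$ is ample, it follows that $f$ is nonconstant and $\deg L_f>0$.

\subsection{The case of products}

\begin{theorem}\label{thm:products}
Let $S$ be a smooth projective surface, $F$ a projective manifold, and $C\subset S\times F$ a smooth connected curve with ample normal bundle. Assume one of the following:
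\begin{enumerate}[i)]
\item $F$ is a product of Grassmannians;
\item $F$ is toric and the image of $C$ meets its open orbit.
\end{enumerate}
Then a multiple of $C$ moves in a family covering $S\times F$.
\end{theorem}

\begin{proof}
Let $f:C\to S$ and $g:C\to F$ be the projections. In both cases a connected algebraic group $G$ acts on $F$ with an open orbit which meets $g(C)$. It suffices to find $(\Sigma,\Gamma,\varphi,\rho)$ as in Proposition \ref{prop:base} such that $g\circ\rho$ extends to a morphism $\gamma$ near $\Gamma$. Indeed, Lemma \ref{lem:cover} then applies to
\[
\Sigma\times G\dashrightarrow S\times F,\qquad (z,b)\mapsto(\varphi(z),\,b\cdot\gamma(z)).
\]

i) Start with any $(\Sigma,\Gamma,\varphi,\rho)$ given by Proposition \ref{prop:base}. By successive refinements we can treat the factors of $F$ one at a time. So let $F=\Gr(k,V)$, and let $\cS\subset V\otimes\cO_C$ be the subbundle corresponding to $g$. Put
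\[
V_0=H^0(C,\cS)\subset V,\qquad \cS'=\cS/(V_0\otimes\cO_C)\subset (V/V_0)\otimes\cO_C .
\]
If $\cS'=0$, then $g$ is constant and there is nothing to prove. Otherwise, note that $H^0(C,\cS')=0$. So $\cS'^\vee$ is globally generated and has no trivial quotient. A globally generated bundle of degree zero is trivial, so $\cS'^\vee$ is ample by Theorem \ref{thm:standard}, ii).

By Corollary \ref{cor:bundles}, after a refinement $\rho^*\cS'$ extends to a bundle $\cT$ near $\Gamma$. The inclusion of $\rho^*\cS'$ is a section over $\Gamma$ of $\cT^\vee\otimes(V/V_0)$, and this bundle is ample on $\Gamma$. By Theorem \ref{thm:extension} the section extends after a further refinement. Near $\Gamma$ the extension embeds $\cT$ as a subbundle of $(V/V_0)\otimes\cO$. Its preimage in $V\otimes\cO$ defines $\gamma$.

ii) Let $F'$ be the complement in $F$ of the toric prime divisors which do not meet $g(C)$, and let $\Delta_1,\dots,\Delta_m$ be the toric prime divisors of $F'$. A nontrivial character which is a unit on $F'$ would be constant on $C$. Its logarithmic differential would give a nonzero map $N_{C/X}\to\cO_C$, contradicting ampleness. So the rays of $F'$ span the space containing its fan.

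By \cite{Cox95}, $F'$ is then the quotient of an open subset $\Omega\subset\Aff^m$ by a free action of a closed subgroup $H\subset\mathbb{G}_m^m$, and the $\Delta_i$ correspond to the coordinate hyperplanes. On a finite \'etale cover $C'\to C$, the pullback of the $H$-torsor $\Omega\to F'$ reduces to the identity component $H^\circ$, which is a torus. Thus $C'\to F'$ is given by an $H^\circ$-torsor and by a section of the associated bundle $\bigoplus L_i$ with values in $\Omega$. Here $L_i$ is the pullback of $\cO(\Delta_i)$. It has positive degree, since $g(C)$ meets $\Delta_i$ and is not contained in it.

Apply Proposition \ref{prop:base} to $C'\to S$. An $H^\circ$-torsor is a tuple of line bundles, so its pullback to $\Gamma$ extends after a refinement, by Corollary \ref{cor:bundles}. The section of $\bigoplus L_i$ then extends by Theorem \ref{thm:extension}. Near $\Gamma$ it still takes values in $\Omega$, and so it defines $\gamma$.
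\end{proof}

\begin{example}\label{ex:plane}
Let $S\subset\PP^3$ be a smooth surface of degree $n\geq6$ and let $\Gamma$ be a smooth plane section. Projection from a point of $\Gamma$ gives a map $\Gamma\to\PP^1$ of degree $n-1$. Let $C\subset X=S\times\PP^1$ be its graph. The normal bundle of $C$ is an extension of line bundles of degrees $n$ and $2n-2$, so it is ample. On the other hand,
\[
K_X\cdot C=n(n-4)-2(n-1)=n^2-6n+2>0 .
\]
So for every $m$ the expected dimension $-mK_X\cdot C$ of curves in the class $m[C]$ is negative. Also $X$ admits no nonconstant rational map to $C$, since $H^1(X,\cO_X)=0$. Theorem \ref{thm:products} shows that a multiple of $C$ nevertheless moves in a covering family.
\end{example}

\subsection{The case of affine bundles and Grassmann bundles}

Here there may be no group acting on $X$. The sections of Proposition \ref{prop:sections} take its place.

\begin{theorem}\label{thm:bundles}
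Let $C$ be a smooth connected curve with ample normal bundle in a projective manifold $X$, and let $S$ be a smooth projective surface. Assume one of the following:
\begin{enumerate}[i)]
\item a Zariski neighborhood of $C$ is isomorphic to an open subset of a $W$-torsor $P$ over an open subset of $S$, where $W$ is a vector bundle whose pullback to $C$ is ample;
\item $X=\Gr(k,\cE)$ for a vector bundle $\cE$ on $S$, and $\cS^\vee\otimes\cE$ is ample on $C$, where $\cS$ is the tautological subbundle.
\end{enumerate}
Then a multiple of $C$ moves in a family covering $X$.
\end{theorem}

\begin{proof}
Choose $(\Sigma,\Gamma,\varphi,\rho)$ as in Proposition \ref{prop:base}.

i) The map $\rho$ defines a section of $\varphi^*P$ over $\Gamma$. By Theorem \ref{thm:extension} and Proposition \ref{prop:sections}, after a refinement it extends to a section $s$ near $\Gamma$, and $\varphi^*W$ has sections $u_1,\dots,u_r$ near $\Gamma$ which form a basis at a general point. Since $\varphi$ is dominant, so is the map
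\begin{equation}\label{eq:sweep}
\Sigma\times\Aff^r\dashrightarrow P,\qquad (z,b)\mapsto s(z)+\sum_{l=1}^r b_lu_l(z).
\end{equation}
Apply Lemma \ref{lem:cover} with $b_0=0$.

ii) By Corollary \ref{cor:bundles} we may extend $\rho^*\cS$ to a bundle $\cT$ near $\Gamma$. The bundle $W=\cT^\vee\otimes\varphi^*\cE$ is ample on $\Gamma$, and the tautological inclusion is a section of $W|_\Gamma$. After a refinement, choose $s$ and $u_1,\dots,u_r$ as in i). The expression in \eqref{eq:sweep} is now a linear map $\cT_z\to\cE_{\varphi(z)}$, which is injective near $\Gamma\times\{0\}$. For general $z$, every linear map arises from some $b$. Taking images gives a dominant rational map to $X$, and Lemma \ref{lem:cover} applies.
\end{proof}

\begin{corollary}
Let $X=\PP(\cE)$ be a projective bundle over a smooth projective surface $S$, and let $C\subset X$ be a smooth connected curve with ample normal bundle. If the pullback of $\cE$ to $C$ is semistable and $K_{X/S}\cdot C<0$, then a multiple of $C$ moves in a family covering $X$.
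\end{corollary}

\begin{proof}
By the Euler sequence, the semistable bundle $(\cS^\vee\otimes\cE)|_C$ has degree $-K_{X/S}\cdot C>0$. Hence it is ample.
\end{proof}

\appendix

\section{Existence of positive pairs}\label{app:base}

We prove Proposition \ref{prop:base}. A dimension count on an analytic surface gives a deformation of a cover of $f$ which keeps a divisor fixed. We then use Lemma \ref{lem:small} to turn this family into a positive pair.

\subsection{A deformation with a fixed divisor}

After replacing $C$ by a finite cover, we may assume that $\deg L_f\geq2$. Fix a point $p\in C$ and put $s_0=f(p)$.

\begin{lemma}\label{lem:family}
There are a smooth pointed algebraic curve $(T,0)$, an integral surface $\cZ$ which is flat and projective over $T$, a relative effective Cartier divisor $E\subset\cZ$, and a dominant morphism $\varphi:\cZ\to S$ with the following properties:
\begin{enumerate}[i)]
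\item the fiber $\cZ_0$ is integral, and $\varphi|_{\cZ_0}=f\circ\rho_0$ for a finite morphism $\rho_0:\cZ_0\to C$;
\item $E|_{\cZ_0}=\rho_0^*p$ and $\varphi(E)=\{s_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. An analytic surface.}

Cover $C$ by finitely many small discs $\Delta_i$, in such a way that no critical point of $f$ lies in the closure of an overlap. Choose holomorphic maps $\psi_i(z,w)$ to $S$, defined near $\Delta_i\times\{0\}\subset\Delta_i\times\CC$, such that $\psi_i(z,0)=f(z)$ and $\partial_w\psi_i(z,0)$ generates $L_f$. The map $\psi_i$ is a local biholomorphism at $(z,0)$ whenever $df(z)\neq0$. Over the overlaps there are therefore unique germs of biholomorphisms which fix the zero section and are compatible with the $\psi_i$. By uniqueness they satisfy the cocycle condition.

Gluing gives a smooth analytic surface containing $C$ with normal bundle $L_f$. It has a holomorphic map to $S$ which extends $f$ and is a local biholomorphism at a general point of $C$. Let $U$ be the blow-up of this surface at $p$, with exceptional curve $E_U$ and induced map $\psi:U\to S$. The normal bundle $M=L_f(-p)$ of $C$ in $U$ has positive degree, and $\psi(E_U)=\{s_0\}$.

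\emph{Step 2. A dimension count.}

Put
\[
\chi_m=\sum_{j=1}^m\chi(C,M^j),\qquad \eta=\sum_{j\geq1}h^1(C,M^j)<\infty,
\]
and fix $m\geq2\eta+2$. The embedded deformations of a compact Cartier divisor $D$ have tangent space $H^0(\cO_D(D))$ and obstructions in $H^1(\cO_D(D))$. So the Douady space \cite{Dou66} has dimension at least $h^0(\cO_D(D))-h^1(\cO_D(D))$ at $[D]$; see \cite[\S I.2]{Kol96}, where the argument involves only the completed local ring. In particular, the Douady space of $U$ has dimension at least $\chi_m$ at $[mC]$.

Let $\tau:\cU\to\CC$ be the deformation of $U$ to the normal bundle of $C$. Its fiber over $0$ is $\Tot(M)$, and over $\CC^*$ it is $U\times\CC^*$. It contains $C\times\CC$ as a divisor. The natural map $\cU\to U$ restricts to the projection $\Tot(M)\to C$ on the central fiber.

Let $\cD$ be the relative Douady space of $\cU$. At the points $([mC],\tau)$ with $\tau\neq0$ it has dimension at least $\chi_m+1$. Hence its germ at $([mC],0)$ has an irreducible component $\cD'$ of dimension at least $\chi_m+1$ on which $\tau$ is not identically zero. The set $\cD'\cap\{\tau=0\}$ has dimension at least $\chi_m$.

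The points of this set are compact divisors in $\Tot(M)$ of degree $m$ over $C$. Such divisors are the spectral curves of \cite{BNR89}, and they are parametrized by $A_m=\bigoplus_{j=1}^mH^0(C,M^j)$. Those which are not integral lie in the images of the spaces $A_i\times A_{m-i}$ with $0<i<m$. We have
\[
\dim(A_i\times A_{m-i})\leq\chi_i+\chi_{m-i}+2\eta=\chi_m-i(m-i)\deg M+2\eta<\chi_m .
\]
So $\cD'\cap\{\tau=0\}$ contains an integral curve $\cZ_0$. Let $\rho_0:\cZ_0\to C$ be the projection.

Choose a holomorphic disc $\Delta\to\cD'$ centered at $[\cZ_0]$ on which $\tau$ vanishes only at the center. We get a flat proper family $\cZ_\Delta\to\Delta$ with maps $\cZ_\Delta\to U\to S$. The preimage $E_\Delta$ of $E_U$ is a relative Cartier divisor. It restricts to $\rho_0^*p$ and maps to $s_0$.

Since $m\geq2$, a general point $z\in\cZ_0$ does not lie on the zero section. Moreover, $\psi^{-1}(f(C))$ coincides with $C$ near $\rho_0(z)$. The points near $z$ in the other fibers map to $U\setminus C$. Hence the fibers near $\cZ_0$, other than $\cZ_0$ itself, do not map into $f(C)$.

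\emph{Step 3. An algebraic family.}

After shrinking $\Delta$, the divisor $E_\Delta$ is relatively ample. So $\cZ_\Delta$ embeds into $\PP^N\times S\times\Delta$, compatibly with its map to $S$. Consider the Hilbert scheme of nested pairs $E'\subset Z'$ in $\PP^N\times S$. The pairs for which $E'$ maps to $s_0$ and $Z'$ does not map into $f(C)$ form a constructible set. By Step 2, its closure contains the pair $\rho_0^*p\subset\cZ_0$.

Choose a smooth pointed algebraic curve $(T,0)$ mapping to the Hilbert scheme, such that $0$ goes to this pair and $T\setminus\{0\}$ goes to the constructible set. Let $E\subset\cZ$ be the resulting flat families. Since $\cZ_0$ is integral and $\rho_0^*p$ is Cartier, after shrinking $T$ the surface $\cZ$ is integral and $E$ is a relative Cartier divisor. The image of $\cZ$ in $S$ is irreducible and strictly contains $f(C)$, so it is dense.
\end{proof}

\subsection{Passing to a positive pair}

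\begin{proof}[Proof of Proposition \ref{prop:base}]
Take a family as in Lemma \ref{lem:family}. For large $n$, after shrinking $T$, the bundle $\cO(nE)$ is relatively ample and has a section which does not vanish on $E$. This gives a finite morphism $\cZ\to\PP^1\times T$ whose first component $x$ has zero divisor $nE$.

Choose generators of the coordinate ring of an affine neighborhood of $s_0$ in $S$ which vanish at $s_0$, and pull them back to $\cZ$. Do the same for an affine neighborhood of $p$ in $C$, pulling back to $\cZ_0$. Since $E|_{\cZ_0}=\rho_0^*p$, the latter functions lift to functions on $\cZ$ which are defined near $E\cap\cZ_0$ and vanish on $E$. Call all these functions $w_1,\dots,w_l$. After shrinking $T$, they are regular near $E$ and vanish on its support.

Let $\overline T$ be the smooth compactification of $T$. By Riemann--Roch there is a nonconstant rational function $t$ on $\overline T$ whose only zero is $0$ and which has a pole at each point of $\overline T\setminus T$. Replace $T$ by $t^{-1}(\Aff^1)$. Then
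\[
(x,t):\cZ\to\PP^1\times\Aff^1
\]
is finite. Give $\PP^2$ the affine coordinates $x$ and $y=tx$. This identifies $\PP^1\times\Aff^1$ with an open subset of the blow-up of $\PP^2$ at the origin $o$. Let $\Lambda$ be the line $y=0$. Then $(\PP^2,\Lambda)$ is a positive pair, and the line $x=0$ defines a pencil with the single zero $o$, as in \S~\ref{subsec:pencils}. The field $K=\CC(\cZ)$ is a finite extension of $\CC(\PP^2)$.

We claim that each $w_i$ is small at $o$. Put $A=\CC[x,t]$, and let $A'$ be the coordinate ring of the preimage of $\Spec A$ in $\cZ$. For large $N$, the function $w_i^N/x$ is regular near $E$. The ring $(1+xA)^{-1}A'$ is finite over $(1+xA)^{-1}A$, so all its maximal ideals contain $x$. It follows that $w_i^N/x$ belongs to this ring. Hence it is integral over $(1+xA)^{-1}A$, which proves the claim.

The valuation $\ord_\Lambda$ has a unique extension to $K$, given by $\cZ_0$, although this extension may be ramified. Let $k$ be a large prime and let $e=x^{1/k}$. The function $x$ has a zero of order prime to $k$ on the normalization of $\cZ_0$, so the valuation also extends uniquely to $K(e)$.

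Let $\Sigma$ be the normalization of $(\PP^2)_{k,k-1}$ in $K(e)$. The pullback of $\Lambda_{k,k-1}$ is a multiple of an integral curve $\Gamma$. So $\Gamma$ is $\mathbb{Q}$-Cartier and $\Gamma^2>0$.

The inclusion $K\subset K(e)$ defines a dominant rational map $\Sigma\dashrightarrow\cZ$. It is regular at the points of $\Gamma$ which do not lie over $o$, and it maps them to $\cZ_0$. Composing with the maps of Lemma \ref{lem:family}, we get rational maps $\varphi:\Sigma\dashrightarrow S$ and $\rho:\Gamma\dashrightarrow C$. At the points of $\Gamma$ over $o$, all the $w_i$ are regular by Lemma \ref{lem:small}. By the choice of the $w_i$, both $\varphi$ and $\rho$ are regular there as well. The equality $\varphi|_\Gamma=f\circ\rho$ holds on a dense open subset of $\Gamma$, hence everywhere.

Finally, Lemma \ref{lem:pencil} replaces $(\Sigma,\Gamma)$ by a pair in which the curve is Cartier.
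\end{proof}

\end{document}
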